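# Spreadable sequences are braidable, with generators of order four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Gohm and Köstler characterized spreadable sequences of noncommutative random variables by semi-cosimplicial objects. They asked whether every spreadable sequence is braidable, and expected a negative answer. We prove that every spreadable distribution is braidable. For von Neumann algebras with faithful normal states, every spreadable sequence becomes braidable in an extension on which the braid group acts through a locally finite quotient with $\sigma_k^4=1$. If non-faithful states are allowed, $\sigma_k^3=1$ suffices to realize the distribution. Both exponents are least possible, and passing to an extension is necessary.

## 1. Introduction

### Setting

We use three categories.

- A *probability space* is a unital complex algebra with a unital linear functional $\varphi$.
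- A *∗-probability space* is a unital ∗-algebra with a state, not necessarily faithful.
- A *W∗-probability space* is a von Neumann algebra with separable predual and a faithful normal state.

Morphisms are unital (∗-)homomorphisms preserving the functionals. In the W∗-case, as in [GK1], they are also normal and have *expected* range, that is, the range of a state-preserving conditional expectation.

A sequence of random variables is a sequence of morphisms $\iota_n:\mathcal B\to\mathcal A$, $n\ge0$. Its *distribution* is the collection of moments $\varphi(\iota_{n_1}(b_1)\cdots\iota_{n_r}(b_r))$. It is *spreadable* if all its subsequences have the same distribution.

Let $\mathbb B_\infty$ be the braid group with Artin generators $\sigma_1,\sigma_2,\dots$, and let $\mathbb B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$. The sequence is *braidable* [GK1, Definition 0.1] if there is a homomorphism $\rho:\mathbb B_\infty\to\operatorname{Aut}(\mathcal A,\varphi)$ with
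$$\iota_n=\rho(\sigma_n\cdots\sigma_1)\iota_0\quad(n\ge1),\qquad \rho(\sigma_k)\iota_0=\iota_0\quad(k\ge2).$$
The action need not preserve the algebra generated by the sequence [GK2, Remark 2.8]. We say that $(\iota_n)$ *becomes braidable in an extension* if $(e\iota_n)$ is braidable for some injective morphism $e:\mathcal A\to\widetilde{\mathcal A}$.

A *semi-cosimplicial object* (SCO) $\mathcal F$ is a functor on the category of ordered sets $\{0,\dots,n\}$ and strictly increasing maps. We write $\mathcal F^n$ for its objects. Its coface maps $\delta^k:\mathcal F^{n-1}\to\mathcal F^n$ come from the increasing maps omitting $k$.

### Previous results

Köstler [K] proved a de Finetti theorem for spreadable sequences and showed that they need not be exchangeable. Gohm and Köstler [GK1] proved
$$\text{exchangeable}\ \Longrightarrow\ \text{braidable}\ \Longrightarrow\ \text{spreadable}.$$
They also showed that, for a generating sequence, exchangeability is braidability with $\rho(\sigma_k)^2=\mathrm{id}$.

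The main theorem of Evans, Gohm and Köstler [EGK1, Theorems 4.3 and 4.5] says that the spreadable distributions are exactly those produced by SCOs of (∗-)probability spaces. Their Theorem 3.1 produces an SCO from any braid action, with $\delta^k=\sigma_{k+1}\cdots\sigma_{n+1}$. They ask whether every ∗-spreadable sequence is ∗-braidable.

Aiello, Del Vecchio and Rossi [ADR] found a spreadable process on a twisted tensor product that is not braidable in the sense of their C∗-algebraic framework. They describe this as a first step towards answering the question. The question is raised again in [EGK2], which studies SCOs of Hilbert spaces and solves the analogous extension problem for sets.

### New results

The first theorem answers the question. It shows that the SCOs in the main theorem of [EGK1] can always be taken to come from braid group actions.

**Theorem A.**

1. Let $\mathcal F$ be an SCO in a category with colimits of sequences. There are an object $\widetilde{\mathcal F}$, an action $\rho$ of $\mathbb B_\infty$ on it, and morphisms $j_n:\mathcal F^n\to\widetilde{\mathcal F}$ such that
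$$\rho(\sigma_k)j_n=j_n\quad(k\ge n+2),\qquad j_n\delta^k=\rho(\sigma_{k+1}\cdots\sigma_{n+1})j_{n-1}\quad(0\le k\le n).$$
For groups, algebras and the three kinds of probability spaces, all $j_n$ are injective if and only if all coface maps are.
2. In each of the three settings, a sequence is spreadable if and only if it has the distribution of a braidable sequence.
3. A spreadable sequence generating a W∗-probability space $M$ becomes braidable in an inductive limit of copies of $M$. This limit is tracial, hyperfinite or a factor whenever $M$ is.

The next three theorems determine how small the order of the generators can be made.

**Theorem B.** A sequence in a W∗-probability space $(M,\varphi)$, not necessarily generating $M$, is spreadable if and only if it becomes braidable in a W∗-extension through a representation $\rho$ such that
$$\rho(\sigma_k)^4=\mathrm{id}\ \text{ for all }k,\qquad \rho(\mathbb B_n)\text{ is finite for all }n.$$
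If $\varphi$ is a trace, the extension can be taken tracial.

**Theorem C.** Every spreadable sequence in a ∗-probability space has the distribution of a braidable sequence in a ∗-probability space with $\rho(\sigma_k)^3=\mathrm{id}$ for all $k$ and $\rho(\mathbb B_n)$ finite for all $n$.

**Theorem D.** There is a spreadable sequence, with $\mathcal B$ finite-dimensional, that generates a hyperfinite tracial W∗-probability space $M$ and has the following properties.

1. It is not braidable in $M$.
2. No braidable sequence with the same distribution has $\rho(\sigma_1)^2=\mathrm{id}$.
3. No braidable sequence with the same distribution, in a ∗-probability space with faithful state, has $\rho(\sigma_1)^3=\mathrm{id}$.

Theorem B rests on an extension theorem that does not mention braids. An *oriented graph* is a set with a relation $\to$ having no loops and no directed cycles of length two. A *chain* is a finite, possibly empty, set of vertices that is linearly ordered by $\to$.

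**Theorem E.** For a countable oriented graph $V$ the following are equivalent.

1. $V$ has no directed triangle.
2. For every spreadable sequence $(\iota_n)$ in a W∗-probability space, there are random variables $(\kappa_v)_{v\in V}$ in some W∗-probability space $\widehat M$ such that $(\kappa_{s_0},\dots,\kappa_{s_n})$ has the distribution of $(\iota_0,\dots,\iota_n)$ for every chain $s_0\to\dots\to s_n$.

In this case $\widehat M$ can be chosen with an action of $\operatorname{Aut}(V)$ satisfying $g\kappa_v=\kappa_{gv}$, and tracial if the original space is tracial.

### Sources of the methods

Theorem A combines Dehornoy's order on braids [D] with the Ehrenfeucht–Mostowski idea of reindexing by an arbitrary linear order [EM]. Enlarged ordered index sets are also used in [ADR]. Theorem C uses a Hoeffding-type decomposition.

The proof of Theorem E iterates amalgamated free products, as for graph products [CF]. Its main new ingredient is a condition on triples of subalgebras that follows from spreadability (Section 6) and survives amalgamation (Section 7). The threshold between three and four parallels the theorem of Shelah and Usvyatsov that groups have $\mathrm{SOP}_3$ but not $\mathrm{SOP}_4$ [SU].

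## 2. Standard facts

Let $(M,\varphi)$ be a W∗-probability space with GNS space $\mathcal H$, cyclic vector $\xi$, modular group $\theta_t$ and modular conjugation $J$.

**(W1)** A von Neumann subalgebra $Q$ is expected if and only if it is $\theta$-invariant [T]. Its expectation is then implemented by the projection onto $\overline{Q\xi}$, which commutes with $J$. In particular, joins of expected subalgebras are expected, as are fixed point algebras of groups of state-preserving automorphisms. A normal state-preserving unital ∗-homomorphism is a morphism exactly when it intertwines the modular groups.

**(W2)** Two families of random variables with the same distribution generate canonically isomorphic W∗-probability spaces. Countable directed systems have colimits, given by the GNS construction on the union.

**(W3)** Countably many W∗-probability spaces $M_i$ with a common expected subalgebra $D$ have an amalgamated free product [VDN, U]. It is the unique W∗-probability space generated by expected copies of the $M_i$, agreeing on $D$, in which $E_D$ vanishes on reduced words. A *reduced word* is a nonempty product of elements of the spaces $M_i\cap\ker E_D$ in which consecutive indices differ. The free product is tracial if all $M_i$ are.

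**(W4)** The entire analytic elements for $\theta$ form a ∗-algebra. They are strongly dense in each expected subalgebra and are preserved by its expectation. If $y$ is analytic, right multiplication $x\xi\mapsto xy\xi$ extends to a bounded operator, and $Jy\xi=\theta_{\mathrm i/2}(y)^*\xi$.

For expected subalgebras $Q,Q'$, let $[QQ']$ be the closed span of $QQ'\xi$. By (W1) this is also the closed span of $Q\,JQ'J\,\xi$. Since $JMJ$ commutes with $M$,
$$J[QQ']=[Q'Q].\tag{2.1}$$

## 3. Three graphs with braid actions

Put $H=\langle\sigma_2,\sigma_3,\dots\rangle$. A *braided graph* is a countable oriented graph with an action of $\mathbb B_\infty$ and an $H$-fixed vertex $v_0$ such that $v_0\to\sigma_1v_0$. Put $v_n=\sigma_n\cdots\sigma_1v_0$.

**Lemma 3.1.** In a braided graph, $\sigma_kv_{k-1}=v_k$, and $\sigma_kv_n=v_n$ for $n\notin\{k-1,k\}$. Moreover $v_m\to v_n$ whenever $m<n$.

*Proof.* The first identity holds by definition. If $k\ge n+2$, then $\sigma_k$ commutes with $\sigma_n\cdots\sigma_1$ and fixes $v_0$. If $k<n$, use $\sigma_k\sigma_n\cdots\sigma_1=\sigma_n\cdots\sigma_1\sigma_{k+1}$. Finally, $(\sigma_m\cdots\sigma_1)(\sigma_n\cdots\sigma_2)$ sends $(v_0,v_1)$ to $(v_m,v_n)$. ∎

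**Proposition 3.2.** There are braided graphs $\Omega,\Omega_3,\Omega_4$ with the following properties.

(a) $\Omega$ is a linear order.

(b) On $\Omega_3$, each $\sigma_k^3$ acts trivially and each $\mathbb B_n$ acts through a finite group.

(c) $\Omega_4$ has no directed triangle. On it, each $\sigma_k^4$ acts trivially and each $\mathbb B_n$ acts through a finite group.

*Proof.* (a) Let $\Pi$ be the set of braids represented by a word containing $\sigma_1$ but not $\sigma_1^{-1}$. Dehornoy's theorem [D] says that $\mathbb B_\infty$ is the disjoint union of $\Pi$, $H$ and $\Pi^{-1}$. Clearly $\Pi\Pi\subset\Pi$ and $H\Pi H=\Pi$. So
$$gH\to g'H\iff g^{-1}g'\in\Pi$$
defines an invariant linear order on $\Omega=\mathbb B_\infty/H$. Take $v_0=H$.

(b) We use a specialization of the Burau representation. Let $\Omega_3=\bigoplus_{n\ge0}\mathbb F_3e_n$, with the alternating form given by $\omega(e_m,e_n)=1$ for $m<n$. Declare $x\to y$ when $\omega(x,y)=1$. Put $r_k=e_k-e_{k-1}$ and
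$$\sigma_kx=x+\omega(x,r_k)r_k.$$
These transvections preserve $\omega$ and have order three. They satisfy the braid relations because $\omega(r_k,r_{k+1})=1$ and $\omega(r_k,r_l)=0$ for $|k-l|\ge2$.

We have $\sigma_ke_{k-1}=e_k$, and $\sigma_ke_m=e_m$ for $m\notin\{k-1,k\}$. So we may take $v_0=e_0$. The group $\mathbb B_n$ preserves the finite span of $e_0,\dots,e_{n-1}$ and fixes the other basis vectors.

(c) Consider the unitary matrices
$$t_1=\frac12\begin{pmatrix}1+\mathrm i&1-\mathrm i\\1-\mathrm i&1+\mathrm i\end{pmatrix},\qquad t_2=\begin{pmatrix}1&0\\0&\mathrm i\end{pmatrix}.$$
They satisfy
$$t_1^4=t_2^4=1,\qquad t_1t_2t_1=t_2t_1t_2=\frac{1+\mathrm i}2\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
The group $\Lambda$ they generate is finite, since the quotient of $\mathbb B_3$ by $\sigma_1^4=1$ has order 96 [C].

Let $\mathbb B_\infty$ act on pairs $(I,t)$, with $I=\{i_0<i_1<i_2\}\subset\mathbb N_0$ and $t\in\Lambda$, by
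$$\sigma_k(I,t)=\begin{cases}(I,t_jt)&\text{if }(i_{j-1},i_j)=(k-1,k)\text{ with }j\in\{1,2\},\\ (s_kI,t)&\text{otherwise.}\end{cases}$$
Here $s_k$ is the transposition $(k-1\ \,k)$. This is an action: it follows three marked strands, deletes the others, and records the image in $\Lambda$ of the resulting three-strand braid.

Let $K$ be its kernel. Then $\sigma_k^4\in K$. The $\mathbb B_n$-orbits have at most $2^n|\Lambda|$ elements. A finitely generated group has only finitely many subgroups of bounded index, so $K\cap\mathbb B_n$ has finite index in $\mathbb B_n$.

Let $\Omega_4=\mathbb B_\infty/KH$, with $v_0=KH$ and edges $gKH\to g\sigma_1KH$ for all $g\in\mathbb B_\infty$. It remains to exclude closed directed walks of length $m\in\{1,2,3\}$. Such a walk gives
$$\sigma_1h_1\cdots\sigma_1h_m\in K\qquad\text{with }h_1,\dots,h_m\in H.$$
This braid fixes every three-element set, so it is pure. The strand in position $0$ changes only at the $m$ letters $\sigma_1$, and is the same at both ends. Hence at most $m$ strands ever occupy position $0$.

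Mark three strands including all of these. Each letter $\sigma_1$ crosses two marked strands and contributes $t_1$. Position $0$ is always marked, so each $h_j$ contributes a power of $t_2$. Thus
$$t_1t_2^{a_1}\cdots t_1t_2^{a_m}=1$$
for some integers $a_j$.

Multiplication by $t_2$ on either side does not change the upper left entry of a matrix. So the upper left entry $(1-\mathrm i)/2$ of $t_1^{-1}$ equals that of $1$, of $t_1$, or of some $t_1t_2^at_1$. These entries are
$$1,\qquad \tfrac12(1+\mathrm i),\qquad \tfrac{\mathrm i}2(1-\mathrm i^a).$$
All have nonnegative imaginary part, which is a contradiction. ∎

## 4. Proof of Theorem A

For a nonempty finite linear order $S$ put $\mathcal F(S)=\mathcal F^{|S|-1}$. For a countably infinite linear order $L$, let $\mathcal F(L)$ be the colimit of the $\mathcal F(S)$ over nonempty finite $S\subset L$, with canonical morphisms $\lambda_S$. It exists because it can be computed along an exhausting sequence of finite subsets. Order automorphisms of $L$ act on $\mathcal F(L)$ by $g\lambda_S=\lambda_{gS}$.

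(1) Take $\widetilde{\mathcal F}=\mathcal F(\Omega)$ and $j_n=\lambda_{\{v_0,\dots,v_n\}}$. By Lemma 3.1, $\sigma_k$ fixes $v_0,\dots,v_n$ for $k\ge n+2$. By the same lemma,
$$\sigma_{k+1}\cdots\sigma_{n+1}\{v_0,\dots,v_{n-1}\}=\{v_0,\dots,v_n\}\setminus\{v_k\}.$$
This gives both identities. In the listed categories, a directed colimit along injective morphisms has injective canonical morphisms. Conversely, if $j_{n-1}$ is injective, the second identity shows that $\delta^k$ is injective.

(2) Braidable sequences are spreadable [GK1, EGK1]. Conversely, a spreadable sequence gives an SCO with $\mathcal F^0=\mathcal B$. In the two algebraic settings, $\mathcal F^n$ is the unital free product of $n+1$ copies of $\mathcal B$, equipped with the distribution [EGK1, Theorems 4.3 and 4.5]. In the W∗-setting, take $\mathcal F^n=\bigvee_{m\le n}\iota_m(\mathcal B)$, with coface maps given by (W2).

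For any $L$, write $\lambda_q=\lambda_{\{q\}}$. If $q_0<\dots<q_n$, then $(\lambda_{q_0},\dots,\lambda_{q_n})$ has the distribution of $(\iota_0,\dots,\iota_n)$. For $L=\Omega$, the sequence $(\lambda_{v_n})$ therefore has the given distribution. It is braidable because $g\lambda_v=\lambda_{gv}$.

(3) Here $M=\mathcal F(\{v_0,v_1,\dots\})$ embeds in $\mathcal F(\Omega)$. Every point of $\Omega$ is $gv_0$ with $g\in\mathbb B_n$ for some $n\ge2$, and $gv_0<gv_n=v_n$. So $S\cup\{v_0,v_1,\dots\}$ is order isomorphic to $\mathbb N_0$ for every finite $S\subset\Omega$. Hence $\mathcal F(\Omega)$ is generated by an increasing sequence of expected copies of $M$.

Traciality and hyperfiniteness pass to such limits. If $M$ is a factor and $z$ is central in the limit, the expectation of $z$ onto each copy is $\varphi(z)1$. Hence $z=\varphi(z)1$. ∎

## 5. Averaging, and the proof of Theorem C

Let $G=\operatorname{Aut}(\mathbb Q,<)$, and let $U$ be a unitary representation of $G$ on $\mathcal H$. For finite $F\subset\mathbb Q$, let $G_F$ be its pointwise stabilizer and $\mathcal H_F$ the space of $G_F$-fixed vectors. The *gaps* of $F$ are the $|F|+1$ open intervals making up $\mathbb Q\setminus F$.

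For any $X\subset\mathbb Q$, let $\mathcal H_X$ be the closure of the union of the $\mathcal H_F$ over finite $F\subset X$. Let $P_X$ be the projection onto $\mathcal H_X$. We omit braces around singletons.

Suppose that $\eta\in\mathcal H_F$ and $q\in F$, and let $I$ be the gap of $F\setminus q$ containing $q$. For $t\in I$, define the *translate* $\eta_t=U_g\eta$, where $g\in G_{F\setminus q}$ sends $q$ to $t$. It does not depend on the choice of $g$.

Part (b) of the next lemma is known; compare [JT, Proposition 3.2].

**Lemma 5.1.**

(a) For finite $T\subset I$, the averages $m_T=|T|^{-1}\sum_{t\in T}\eta_t$ converge to $P_{F\setminus q}\eta$ as $|T|\to\infty$.

(b) $P_XP_Y=P_{X\cap Y}$ for all $X,Y\subset\mathbb Q$.

*Proof.* (a) The group $G_{F\setminus q}$ is transitive on increasing pairs in $I$. So $\operatorname{Re}\langle\eta_s,\eta_t\rangle$ has a constant value $c$ for $s\ne t$, and
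$$\|m_T-m_{T'}\|^2\le(\|\eta\|^2-c)\big(|T|^{-1}+|T'|^{-1}\big).$$
The averages therefore converge to a single vector. It is fixed by $G_{F\setminus q}$, because $U_gm_T=m_{gT}$. Since $P_{F\setminus q}m_T=P_{F\setminus q}\eta$, it equals $P_{F\setminus q}\eta$.

(b) Let $F,F'$ be finite, $\eta\in\mathcal H_F$ and $q\in F\setminus F'$. For $t$ near $q$, the translate $\eta_t$ can be obtained using an element of $G_{F'}$. Thus $P_{F'}\eta_t=P_{F'}\eta$, and (a) gives $P_{F'}\eta=P_{F'}P_{F\setminus q}\eta$. Removing the points of $F\setminus F'$ one at a time gives $P_{F'}P_F=P_{F\cap F'}$. The general case follows by strong limits. ∎

**Proposition 5.2.** Let $(\iota_n)$ be spreadable in a ∗-probability space, and let $V$ be any oriented graph. The unital free product $*_{v\in V}\mathcal B$ has an $\operatorname{Aut}(V)$-invariant state for which every chain of size $n+1$ has the distribution of $(\iota_0,\dots,\iota_n)$.

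*Proof.* Let $\mathcal A=\mathcal F(\mathbb Q)=*_{q\in\mathbb Q}\mathcal B$, with its $G$-invariant state from Section 4. Let $(\pi,\mathcal H,\xi)$ be the GNS representation, and let $U$ implement $G$. Let $\mathcal D\subset\mathcal H$ be the completion of $\pi(\mathcal A)\xi$ in the seminorms $\|\pi(a)\,\cdot\,\|$. The representation extends to a ∗-representation on $\mathcal D$, its closure [P], and $U$ preserves $\mathcal D$. Put $\mathcal D_F=\mathcal D\cap\mathcal H_F$ and $\pi_q=\pi\lambda_q$.

We first show that $P_{F\setminus q}\mathcal D_F\subset\mathcal D$. Let $\eta\in\mathcal D_F$, and let $t_k$ increase strictly to $q$ within $I$. Any $a\in\mathcal A$ involves only indices in some finite $F'\supset F$. For large $k$, the $t_k$ lie in one gap of $F'$, and the vectors $\pi(a)\eta_{t_k}$ are translates of one another. Their Cesàro means converge by Lemma 5.1(a). So the Cesàro means of $(\eta_{t_k})$ converge in $\mathcal D$, and their limit is $P_{F\setminus q}\eta$.

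The commuting projections $P_{F\setminus q}$, $q\in F$, now give an orthogonal decomposition
$$\mathcal D_F=\bigoplus_{S\subset F}\mathcal D_S^\circ,\qquad \mathcal D_S^\circ=\{\eta\in\mathcal D_S:P_{S\setminus q}\eta=0\text{ for all }q\in S\}.$$
For distinct $p,q\in F$, both $\pi_q(b)$ and $\pi_q(b^*)$ preserve $\mathcal D_F$ and $\mathcal D_{F\setminus p}$. Hence they commute with $P_{F\setminus p}$ on $\mathcal D_F$. It follows that $\pi_q$ preserves $\mathcal D_S^\circ\oplus\mathcal D_{S\cup q}^\circ$ whenever $q\notin S$.

An order isomorphism $S\to S'$ between finite subsets of $\mathbb Q$ extends to an element of $G$, uniquely modulo $G_S$. So $\mathcal D_S$, its decomposition, and the representations $\pi_s$ for $s\in S$ depend canonically only on the ordered set $S$, compatibly with inclusions. We may therefore use them for chains of $V$.

Form the algebraic orthogonal sum
$$\mathcal E=\bigoplus_{S\text{ a chain of }V}\mathcal D_S^\circ\otimes\mathcal D.$$
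For $v\in V$, define $\widetilde\pi_v(b)$ as follows, where $S$ ranges over chains not containing $v$:

- if $S\cup v$ is a chain, it acts as $\pi_v(b)\otimes1$ on $(\mathcal D_S^\circ\oplus\mathcal D_{S\cup v}^\circ)\otimes\mathcal D$;
- otherwise it acts as $1\otimes\pi_0(b)$ on $\mathcal D_S^\circ\otimes\mathcal D$.

Each $\widetilde\pi_v$ is a unital ∗-representation. The unit vector $\xi\otimes\xi\in\mathcal D_\emptyset^\circ\otimes\mathcal D$ thus defines a state on the free product.

For a chain $C$, the $\widetilde\pi_v$ with $v\in C$ act on $\mathcal D_C\otimes\xi$ as the $\pi_v$ do. So $C$ has the required distribution. Automorphisms of $V$ act isometrically on $\mathcal E$ by permuting the summands. They fix $\xi\otimes\xi$ and permute the $\widetilde\pi_v$, so the state is invariant. ∎

*Proof of Theorem C.* Apply Proposition 5.2 to $\Omega_3$. Let $\mathbb B_\infty$ permute the free factors, and take the sequence of factors indexed by $v_0,v_1,\dots$. Lemma 3.1 and Proposition 3.2(b) give the assertions. ∎

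## 6. The triangle condition

**Definition 6.1.** Let $V$ be a finite set. A *$V$-system* is a W∗-probability space $M_V$ with expected subalgebras $M_A$, increasing in $A\subset V$, such that
$$P_A[M_BM_C]\subset[M_{A\cap B}M_{A\cap C}]\qquad(A,B,C\subset V).\tag{$\triangle$}$$
Here $P_A$ is the projection onto $\mathcal H_A=\overline{M_A\xi}$.

We show that a spreadable sequence gives such systems after enlargement.

Let $G$ act on a W∗-probability space $(N,\varphi)$, and apply Section 5 to its GNS space. For finite $F$, let $N_F$ be the fixed point algebra of $G_F$. For any $X\subset\mathbb Q$, let $N_X$ be generated by the $N_F$ with $F\subset X$ finite. These algebras are expected, with expectations $E_X$.

We have $\overline{N_X\xi}=\mathcal H_X$. Indeed, for $x\in N$, the vector $P_Fx\xi$ lies in the closed convex hull of $\{g(x)\xi:g\in G_F\}$. By weak compactness of balls in $N$, it equals $y\xi$ for some $y\in N$, and necessarily $y\in N_F$. Lemma 5.1 therefore gives $E_XE_Y=E_{X\cap Y}$.

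Write $[X\,|\,Y]=[N_XN_Y]$. This is the closed span of the vectors $bc\xi$ with $b\in N_F$, $c\in N_{F'}$, and $F\subset X$, $F'\subset Y$ finite.

**Lemma 6.2 (sliding).** Let $F,F'$ be finite and $\eta\in\mathcal H_{F\cup F'}$. Call a gap $I$ of $F\cup F'$ *good* if $\eta\in[F\cup I\,|\,F'\cup I]$.

(a) If $I$ is good, then $\eta\in[F\cup I'\,|\,F'\cup I']$ for every nonempty open interval $I'\subset I$.

(b) Let $u$ belong to exactly one of $F,F'$. If the gap immediately to the right of $u$ is good, so is the gap immediately to its left.

*Proof.* (a) Approximate $\eta$ by a finite sum of products involving only finitely many points of $I$. Some element of $G_{F\cup F'}$ moves these points into $I'$, and it fixes $\eta$.

(b) By (2.1), replacing $\eta$ by $J\eta$ interchanges the roles of $F$ and $F'$. So assume $u\in F\setminus F'$. Let $I^-$ and $I^+$ be the gaps to the left and right of $u$. Put
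$$I=I^-\cup u\cup I^+,\qquad G'=G_{(F\cup F')\setminus u},\qquad Q=N_{F\cup I}.$$
The group $G'$ preserves $Q$. Let $\eta_t$, $t\in I$, be the translates of $\eta=\eta_u$.

Given $\varepsilon>0$, choose a finite $Y\subset I^+$ and finitely many $b_j\in N_{F\cup Y}$, $c_j\in N_{F'\cup Y}$ with
$$\Big\|\eta-\sum_jb_jc_j\xi\Big\|<\varepsilon.$$
For $t\in I^-$, we move $u$ to $t$ in two ways. First choose $g\in G'$ that also moves $Y$ into $I^-$. Since $\varepsilon$ is arbitrary, this gives
$$\eta_t\in[F\cup I\,|\,F'\cup I^-].\tag{6.1}$$
Second, choose $g_t\in G'$ that fixes $Y$ pointwise. It fixes each $c_j$, so
$$\Big\|\eta_t-\sum_jg_t(b_j)c_j\xi\Big\|<\varepsilon,\qquad g_t(b_j)\in Q.\tag{6.2}$$

Fix $t_1<t_2<\cdots$ in $I^-$. Let $\mathcal K_n$ be the closed span of $Q\eta_{t_1},\dots,Q\eta_{t_n}$, and let $p_n$ project onto $\mathcal K_n\ominus\mathcal K_{n-1}$. The $p_n$ commute with $Q$. They are mutually orthogonal, so they tend strongly to zero. By (6.2),
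$$\operatorname{dist}(\eta_{t_n},\mathcal K_{n-1})=\|p_n\eta_{t_n}\|\le\varepsilon+\sum_j\|b_j\|\,\|p_nc_j\xi\|.$$
As $\varepsilon$ is arbitrary, these distances tend to zero.

Some element of $G'$ fixes $t_1,\dots,t_{n-1}$ and sends $t_n$ to $u$. It preserves $\mathcal K_{n-1}$ and sends $\eta_{t_n}$ to $\eta$. Hence $\operatorname{dist}(\eta,\mathcal K_{n-1})\to0$. The space in (6.1) is $Q$-invariant, so it contains every $\mathcal K_n$. Therefore
$$\eta\in[F\cup I\,|\,F'\cup I^-].$$

Finally apply $P_X$ with $X=\mathbb Q\setminus I^+$. It fixes $\eta$. For $b\in N_{F\cup I}$ and $c\in N_{F'\cup I^-}$, it sends $bc\xi$ to $E_X(b)c\xi$, where $E_X(b)\in N_{F\cup I^-}$. So $I^-$ is good. ∎

**Proposition 6.3.** Let $A,B,C\subset\mathbb Q$ be open sets, each containing a ray $(-\infty,r)$. Then
$$P_A[B\,|\,C]\subset[A\cap B\,|\,A\cap C].$$

*Proof.* Let $b\in N_F$ and $c\in N_{F'}$, with $F\subset B$ and $F'\subset C$ finite. We prove $P_Abc\xi\in[A\cap B\,|\,A\cap C]$ by induction on $|(F\cup F')\setminus A|$. The case of size zero is immediate.

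Let $q$ be the least point of $(F\cup F')\setminus A$. Put
$$F_0=F\setminus q,\qquad F_0'=F'\setminus q,\qquad \eta=P_{F_0\cup F_0'}bc\xi.$$
Lemma 5.1(b) gives $P_A\eta=P_Abc\xi$. By Lemma 5.1(a), $\eta$ is a limit of averages of vectors $g(b)g(c)\xi$ with $g\in G_{F_0\cup F_0'}$. So the gap containing $q$ is good for $\eta,F_0,F_0'$.

Apply Lemma 6.2(b) repeatedly. We reach a good gap whose left endpoint is either $-\infty$ or a point $z\in F_0\cap F_0'$. In the second case $z<q$, so $z\in A\cap B\cap C$. In both cases the gap contains a nonempty open interval $I'\subset A\cap B\cap C$. Lemma 6.2(a) gives
$$\eta\in[F_0\cup I'\,|\,F_0'\cup I'].$$
The induction hypothesis applies to the spanning vectors of this space. ∎

**Corollary 6.4.** Let $(\iota_n)$ be spreadable in a W∗-probability space. There is a functor $R$ from finite linear orders, including the empty one, and order embeddings to W∗-probability spaces such that:

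1. for each $S$, the subalgebras $R(A)\subset R(S)$, $A\subset S$, form an $S$-system;
2. there are random variables $\kappa_s:\mathcal B\to R(\{s\})$, natural in $\{s\}$, such that $(\kappa_s)_{s\in S}$ has in $R(S)$ the distribution of $(\iota_0,\dots,\iota_{|S|-1})$.

If the original space is tracial, so is every $R(S)$.

*Proof.* Order $L=(\{-\infty\}\cup\mathbb Q)\times\mathbb Q$ lexicographically. It is order isomorphic to $\mathbb Q$, so the results above apply to $N=\mathcal F(L)$ from Section 4. For finite $S\subset\mathbb Q$, put
$$\widehat S=(\{-\infty\}\cup S)\times\mathbb Q,\qquad R(S)=N_{\widehat S},\qquad \kappa_s=\lambda_{(s,0)}.$$
The sets $\widehat S$ are open and contain an initial ray, and $S\mapsto\widehat S$ preserves intersections. Proposition 6.3 gives (1). The distribution in (2) is correct by construction.

Let $G$ act on the first coordinate of $L$. Then $G_S$ fixes $\widehat S$ pointwise, so it acts trivially on $R(S)$. An order embedding $S\to S'$ therefore induces a well-defined morphism $R(S)\to R(S')$ through any extension to an element of $G$. This defines the functor, and the $\kappa_s$ are natural. ∎

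## 7. Gluing, and the proofs of Theorems E and B

In a $V$-system, write $[B\,|\,C]=[M_BM_C]$, and let $P_{B|C}$ be the projection onto this space. Taking $B=C$ in $(\triangle)$ gives $E_AE_B=E_{A\cap B}$. Also $P_A$ leaves $[B\,|\,C]$ invariant, so it commutes with $P_{B|C}$. Consequently
$$P_{B|C}\mathcal H_A\subset[A\cap B\,|\,A\cap C].\tag{7.1}$$

**Lemma 7.1 (gluing).** Let $V=V_1\cup V_2$ be finite, put $V_0=V_1\cap V_2$, and write $A_i=A\cap V_i$. Suppose that a $V_1$-system and a $V_2$-system have the same restriction to $V_0$. Inside $M_{V_1}*_{M_{V_0}}M_{V_2}$, put $M_A=M_{A_1}\vee M_{A_2}$. These algebras form a $V$-system extending the given ones, and
$$M_A=M_{A_1}*_{M_{A_0}}M_{A_2}.\tag{7.2}$$

*Proof.* By (W4), we may take all algebra elements in this proof to be analytic. Put $E=E_{V_0}$. A *letter of type* $i\in\{1,2\}$ is an element of $M_{V_i}\cap\ker E$. It is an *$A$-letter* if it lies in $M_{A_i}$.

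On $M_{A_i}$, the expectation $E$ agrees with $E_{A_0}$. This gives (7.2) by (W3). In particular, $\mathcal H_A$ is the closed span of the vectors $a\xi$, where $a\in M_{A_0}$ or $a$ is a reduced word in $A$-letters. Reduced words other than single letters of type $i$ are orthogonal to $\mathcal H_{V_i}$. Hence
$$P_AP_{V_i}=P_{A_i}\qquad(i=1,2).\tag{7.3}$$

It remains to prove $(\triangle)$. For $i=0,1,2$, put
$$\mathcal M_i=\{m\in M_{V_i}\text{ analytic}:m\xi\in[B_i\,|\,C_i]\}.$$
This space is stable under multiplication by analytic elements of $M_{B_i}$ on the left and of $M_{C_i}$ on the right. Condition $(\triangle)$ in the given systems yields
$$E(\mathcal M_i)\subset\mathcal M_0\subset\mathcal M_1\cap\mathcal M_2.$$
Call a reduced word *special* if it has the form
$$w=b_1\cdots b_k\,m\,c_1\cdots c_l\qquad(k,l\ge0),$$
where the $b_j$ are $B$-letters, the $c_j$ are $C$-letters, and $m$ is a letter of some type $i$ lying in $\mathcal M_i$.

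*Step 1: $[B\,|\,C]$ is contained in the closed span of $\mathcal M_0\xi$ and the vectors $w\xi$ with $w$ special.*

It suffices to treat products $b_1\cdots b_k\,d\,c_1\cdots c_l$, where $d\in\mathcal M_0$ and the outer words are reduced or empty words in $B$-letters and $C$-letters respectively. We use induction on $k+l$, the case $k+l=0$ being immediate.

Suppose that $k,l\ge1$ and that $b_k,c_1$ have the same type $i$. Then $m=b_kdc_1\in\mathcal M_i$. Write $m=(m-Em)+Em$. The first term gives a special word, and the second is covered by induction. In all other cases, absorbing $d$ into an adjacent letter gives a special word.

*Step 2: $P_Aw\xi\in[A\cap B\,|\,A\cap C]$ whenever $w\in\mathcal M_0$ or $w$ is special.*

If $w\in\mathcal M_1$ or $w\in\mathcal M_2$, this follows from (7.3) and $(\triangle)$ in the given systems. For longer special words we use induction on $k+l$, simultaneously for all pairs $(B,C)$.

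The map $x\mapsto\theta_{\mathrm i/2}(x)^*$ implements $J$ and reverses products. By (2.1), it turns a special word for $(B,C)$ into a special word for $(C,B)$, interchanging $k$ and $l$. Since $J$ commutes with $P_A$, we may assume $k\ge1$.

Write $w=b_1w'$, with $b_1$ of type $i$. Let $r$ be the bounded operator of right multiplication by $w'$. Define a bounded operator on $\mathcal H_{V_i}$ by $\Phi=P_A\,r\,(1-P_{V_0})$. Thus
$$\Phi(x\xi)=P_A\big((x-Ex)w'\xi\big)\qquad(x\in M_{V_i}).$$
We claim that $\Phi$ vanishes on $\mathcal H_{V_i}\ominus[A_i\,|\,V_0]$.

To see this, test against the spanning vectors $a\xi$ of $\mathcal H_A$. By freeness, $\langle\Phi(x\xi),a\xi\rangle=0$ unless $a=a_1a'$ is a reduced word whose first letter $a_1$ has type $i$, where possibly $a'=1$. In that case freeness gives
$$\langle\Phi(x\xi),a\xi\rangle=\varphi\big(a'^*E(a_1^*x)w'\big).$$
By continuity,
$$\langle\Phi\zeta,a\xi\rangle=\langle rP_{V_0}a_1^*\zeta,a'\xi\rangle\qquad(\zeta\in\mathcal H_{V_i}).$$
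If $\zeta\perp[A_i\,|\,V_0]$, then $P_{V_0}a_1^*\zeta=0$. This proves the claim.

By the claim and (7.1) in the $V_i$-system,
$$P_Aw\xi=\Phi(b_1\xi)=\Phi(P_{A_i|V_0}b_1\xi)\in\Phi\big([A_i\cap B_i\,|\,B_0]\big).$$
For $p\in M_{A_i\cap B_i}$ and $d\in M_{B_0}$, we have $p-Ep\in M_{A\cap B}$ and
$$\Phi(pd\xi)=(p-Ep)\,P_A(dw'\xi).$$
The word $dw'$ is special and shorter than $w$. By induction, $P_A(dw'\xi)$ lies in $[A\cap B\,|\,A\cap C]$. This space is closed and invariant under $M_{A\cap B}$, so it contains $P_Aw\xi$.

Steps 1 and 2 prove $(\triangle)$. ∎

### Proof of Theorem E, (1) ⇒ (2)

Let $R$ be the functor of Corollary 6.4. First suppose that $V$ is finite. A *non-edge* is an unordered pair of distinct non-adjacent vertices. Since there are no directed triangles, a subset is a chain exactly when it contains no non-edge.

Fix a linear order $\prec$ on the non-edges. A *model* of $(V,\prec)$ is a $V$-system together with isomorphisms $R(S)\to M_S$ for all chains $S$, compatible with inclusions. We also require that
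$$M_A=M_{A\setminus u}*_{M_{A\setminus\{u,v\}}}M_{A\setminus v}\tag{7.4}$$
whenever $\{u,v\}$ is the $\prec$-first non-edge contained in $A$. The restriction of a model to a subset is again a model.

We show by induction on $|V|$ that a model exists and is unique up to a unique isomorphism. If $V$ is a chain, the model is $R(V)$.

Otherwise let $\{u,v\}$ be the first non-edge. By uniqueness, the models of $V\setminus u$ and $V\setminus v$ have the same restriction to $V\setminus\{u,v\}$. Glue them by Lemma 7.1. A subset $A$ either lies in one of the two pieces or contains $\{u,v\}$. In the second case $\{u,v\}$ is its first non-edge, and (7.4) is (7.2). So we have a model. Any two models are isomorphic by (7.4), induction and (W3). The isomorphism is unique because the algebras of chains generate.

Denote the model by $R(V,\prec)$. To remove the choice of $\prec$, put
$$\widehat R(V)=\bigoplus_\prec R(V,\prec),$$
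with the uniform average of the states.

Let $f:V'\to V$ be an isomorphism onto an induced subgraph. Uniqueness gives morphisms $f_\prec:R(V',f^*{\prec})\to R(V,\prec)$. Define
$$\widehat R(f)(x)=\big(f_\prec(x_{f^*\prec})\big)_\prec.$$
Every order on the non-edges of $V'$ has the same number of extensions, so this map preserves the states. It also intertwines the modular groups, so it is a morphism. Thus $\widehat R$ is a functor, and it agrees with $R$ on chains.

For countable $V$, let $\widehat M$ be the colimit of $\widehat R$ over the finite induced subgraphs. By functoriality, $\operatorname{Aut}(V)$ acts on $\widehat M$ and permutes the random variables $\kappa_v:\mathcal B\to R(\{v\})\subset\widehat M$. Chains have the required distribution by Corollary 6.4. Every step of the construction preserves traciality. ∎

The converse implication is proved in Section 8.

### Proof of Theorem B

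Braidable sequences are spreadable, so only one direction needs proof. Let $(\iota_n)$ be spreadable in $M$, and apply Theorem E to $\Omega_4$. The sequence $(\kappa_{v_n})$ is braidable in $\widehat M$ and has the distribution of $(\iota_n)$. By Proposition 3.2(c), each $\sigma_k^4$ acts trivially and each $\mathbb B_n$ has finite image.

By (W2), we may identify $M_\infty=\bigvee_n\iota_n(\mathcal B)$ with an expected subalgebra of $\widehat M$, so that $\iota_n=\kappa_{v_n}$. It remains to include the rest of $M$.

Let $\Sigma$ be the image of $\mathbb B_\infty$ in $\operatorname{Aut}(\widehat M)$, and put $Q=M*_{M_\infty}\widehat M$. Let $\widetilde M$ be the free product over $\widehat M$ of copies of $Q$ indexed by $g\in\Sigma$, where $\widehat M$ is embedded in the $g$-th copy through $g^{-1}$. The canonical morphisms $e_g:Q\to\widetilde M$ satisfy $e_g|_{\widehat M}=g$.

By uniqueness in (W3), each $h\in\Sigma$ gives an automorphism $\widetilde h$ of $\widetilde M$ with $\widetilde he_g=e_{hg}$. This extends the action of $\Sigma$ on $\widehat M$. The morphism $e_1|_M$ is the required extension. It is tracial if $M$ is. ∎

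## 8. Sharpness

*Proof of Theorem D.* Let $S_3$ be the symmetric group on three letters. For $n\ge0$ and $g\in S_3$, define functions $a_n(g),b_n(g),c_n(g):\mathbb R\to S_3$. They equal $g$ on $\{n\}$, on $(-\infty,n)$ and on $(n,\infty)$ respectively, and equal $1$ elsewhere.

Under pointwise multiplication they generate a countable locally finite group $\Gamma$. Its group von Neumann algebra $M=L(\Gamma)$, with the canonical trace, is hyperfinite. The commuting homomorphisms $a_n,b_n,c_n$ define a random variable
$$\iota_n:L(S_3\times S_3\times S_3)\to M.$$
Every strictly increasing map $\mathbb N_0\to\mathbb N_0$ extends to an increasing bijection of $\mathbb R$. So increasing reindexing does not affect whether a word in the generators is trivial, and the sequence is spreadable.

(1) Put $z_n=\sum_gb_n(g)$, summed over the three transpositions. Every element of $\Gamma$ is constant on $(-\infty,0)$, so $z_0$ is central. But $z_1$ does not commute with $a_0(x)$ for $x\ne1$. Hence no automorphism of $M$ carries $\iota_0$ to $\iota_1$.

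For the other two parts we use the following relations, valid for all $g,h,x\in S_3$:
$$\begin{aligned}
b_1(g)a_0(x)b_1(g)^{-1}&=a_0(gxg^{-1}),\\
c_0(h)a_1(x)c_0(h)^{-1}&=a_1(hxh^{-1}),\\
b_0(g)c_1(h)&=c_1(h)b_0(g).
\end{aligned}\tag{8.1}$$

(2) If $\rho(\sigma_1)^2=\mathrm{id}$, then $(\iota_0,\iota_1)$ and $(\iota_1,\iota_0)$ have the same distribution. Take non-commuting $g,x$. The group commutator of $b_0(g)$ and $a_1(x)$ has trace $1$, while that of $b_1(g)$ and $a_0(x)$ has trace $0$. This is a contradiction.

(3) Suppose that $\kappa_0,\kappa_1,\kappa_2$ are random variables in a ∗-probability space with faithful state, and that each of
$$(\kappa_0,\kappa_1),\qquad(\kappa_1,\kappa_2),\qquad(\kappa_2,\kappa_0)$$
has the distribution of $(\iota_0,\iota_1)$. By faithfulness, each pair satisfies (8.1).

Let $a$ be the restriction of $\kappa_0$ to the first copy of $S_3$, let $b$ be the restriction of $\kappa_1$ to the second, and let $c$ be the restriction of $\kappa_2$ to the third. Then
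$$b(g)a(x)b(g)^{-1}=a(gxg^{-1}),\qquad c(h)a(x)c(h)^{-1}=a(hxh^{-1}),\qquad b(g)c(h)=c(h)b(g).$$
Since $a$ is injective, any two inner automorphisms of $S_3$ commute. This is false, so no such triple exists.

If a braidable sequence $(\iota_n')$ with the given distribution had $\rho(\sigma_1)^3=\mathrm{id}$, then $\kappa_j=\rho(\sigma_1)^j\iota_0'$ would be such a triple. ∎

The non-existence of this triple also proves (2) ⇒ (1) in Theorem E.
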